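\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\vcn}{\chi_v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Vector Colorings of Sparse Random Graphs, One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Banks and Trevisan that the vector chromatic number of a sparse \ER{} graph of average degree $d$ is typically $\frac12\sqrt d+O(1)$. Both of their bounds rest on the analysis of the non-backtracking spectrum by Bordenave, Lelarge, and Massouli\'e. Our proof needs no information about the spectrum of a random graph, and its only probabilistic tools are the Chernoff and bounded differences inequalities. For the lower bound we insert the edges one at a time while turning off an external field. For the upper bound we write down a vector coloring in terms of graph distances. Both bounds come out slightly stronger than the originals, and together they determine the vector chromatic number to be $\frac12\sqrt d+1+O(d^{-1/2})$.
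\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

Fix $d$, and let $G\sim\calG(n,d/n)$ be the graph on $[n]=\{1,\dots,n\}$ in which each pair is joined independently with probability $d/n$. With high probability (w.h.p.), $G$ ceases to be $k$-colorable once $d$ passes roughly $2k\log k$ \cite{AN}. Efficient algorithms are known to \emph{refute} $k$-colorability, that is, to certify that no coloring exists, only when $d$ is at least of order $k^2$. This is the order of the Kesten--Stigum threshold $(k-1)^2$, below which the task is conjectured to be hard; see \cite{BKM,BT} for discussion.

The standard certificate comes from semidefinite programming. Following Karger, Motwani, and Sudan \cite{KMS}, the \emph{vector chromatic number} $\vcn(G)$ of a graph with edge set $E$ is the least real $\kappa>1$ for which there are unit vectors $v_1,\dots,v_n$ with
\[
  \ip{v_i}{v_j}\le-\frac1{\kappa-1}\qquad\text{for all }ij\in E.
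\]
It can be computed to any precision in polynomial time and never exceeds the chromatic number, so $\vcn(G)>k$ refutes $k$-colorability.

Coja-Oghlan \cite{CO} showed that $\vcn(G)$ has order $\sqrt d$. Montanari and Sen \cite{MS}, and then Fan and Montanari \cite{FM}, estimated the closely related relaxations of cut problems. Banks, Kleinberg, and Moore \cite{BKM} found the leading constant for the coloring relaxation on random regular graphs, and Banks and Trevisan \cite{BT} found it for $\calG(n,d/n)$. (For the dense case, see the recent work of Potechin and Xu \cite{PX}.) The purpose of this paper is to give a simple proof of the main theorem of \cite{BT}, which is \eqref{eq:BT} below. The sharper form \eqref{eq:sharp} comes at no extra cost.

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and let $G\sim\calG(n,d/n)$. With probability $1-o_n(1)$,
\begin{equation}\label{eq:BT}
  \frac{d^{3/2}}{2d-1}+1-o_n(1)\;\le\;\vcn(G)\;\le\;\max\left\{\frac{d+1}{2\sqrt d}+2,\,4\right\}.
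\end{equation}
If $d\ge2$, then in fact
\begin{equation}\label{eq:sharp}
  \frac{d}{2\sqrt{d-1}}+1-o_n(1)\;\le\;\vcn(G)\;\le\;\max\left\{\frac{d+1}{2\sqrt d}+1,\,3\right\}+o_n(1).
\end{equation}
\end{theorem}

\noindent The assumption $d\ge1$ is implicit in \cite{BT}, and Remark~\ref{rem:small} explains why it is needed.

\section{Roadmap and Results}

Banks and Trevisan deduce both halves of \eqref{eq:BT} from the theorem of Bordenave, Lelarge, and Massouli\'e \cite{BLM} on the eigenvalues of the non-backtracking matrix, whose proof is a long high-moment computation. For the lower bound, they convert that theorem into a dual certificate using the Ihara--Bass identity. For the upper bound, they build a vector coloring from the Perron eigenvector when the girth is large. This event has only constant probability, so they finish with a martingale argument and a recoloring of an exceptional set. To our knowledge, no proof avoiding such spectral estimates has appeared. The certificate in \cite{FM} comes from a similar moment computation, and recent work on the matrix used as a certificate in \cite{BT} still draws on \cite{BLM} to bound its negative spectrum \cite{DM}.

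We replace all of this by two independent results. The first says that unit vectors cannot be too negatively correlated across the edges of $G$, even on average.

\begin{theorem}\label{thm:lower}
Fix $d\ge2$ and let $G\sim\calG(n,d/n)$. W.h.p., all unit vectors $v_1,\dots,v_n$ satisfy
\[
  \frac1{|E|}\sum_{ij\in E}\ip{v_i}{v_j}\ge-\frac{2\sqrt{d-1}}{d}-o_n(1).
\]
\end{theorem}

\noindent To prove it, we minimize an energy summed over the edges, together with an external field that pulls each $v_i$ toward its own basis vector $e_i$. In the presence of the field, the cost of moving away from the minimizer is an explicit positive definite quadratic form. Cauchy--Schwarz then bounds the cost of one more random edge in terms of a single unknown, the trace of that form's inverse. The same trace governs the response to the field. If we weaken the field at the right rate as the edges arrive, the unknown drops out, and we are left comparing $G$ without a field to the empty graph with one.

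This is an instance of Guerra's interpolation method \cite{Gue}, which was brought to sparse graphs in \cite{FL,PT} and given an edge-by-edge form in \cite{BGT}. The view of the relaxation as a model of vector spins is taken from \cite{MS,JMR}. In terms of the Gram matrix $X$, our field amounts to the regularizer $\tr X^{1/2}$, which Allen-Zhu, Liao, and Orecchia \cite{ALO} identified behind the barrier method of Batson, Spielman, and Srivastava \cite{BSS}. Barriers were applied to random updates by Srivastava and Vershynin \cite{SV}.

The second result is deterministic. It allows short cycles, so it applies to a typical random graph as it stands.

\begin{theorem}\label{thm:upper}
Let $b,K\ge1$, let $R$ be a positive integer, and let $G$ be a graph in which
\begin{itemize}
  \item[(a)] for every $s\ge0$, at most $Kb^s$ vertices lie at distance $s$ from any given vertex, and
  \item[(b)] every connected subgraph on at most $6R+2$ vertices contains at most one cycle.
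\end{itemize}
Suppose $t>0$ satisfies $\gamma:=bt^2<1$ and $\theta:=2t/(1+t^2)<1/2$. Then there are unit vectors $v_i$ with
\[
  \ip{v_i}{v_j}\le-\theta+\frac{12K\gamma^R}{(1-\gamma)(1-2\theta)}\qquad\text{for all }ij\in E.
\]
\end{theorem}

\noindent Before normalization, the $k$th coordinate of $v_i$ is $(-t)^{\dist(i,k)}$, and two more coordinates take care of the short cycles. Geometrically decaying weights are familiar from Gaussian waves on trees \cite{CGHV}, and Fan and Montanari \cite{FM} use them on $\calG(n,d/n)$ to control the average edge. Here we need to control every edge. We do so with the same final appeal to the arithmetic--geometric mean inequality as in \cite{BT}. Using three colors on an exceptional part of the graph is an idea of {\L}uczak \cite{Luc}, also used in \cite{BKM,BT}.

Two corollaries follow at once. The first confines the threshold for refutation by $\vcn$ to an interval of length one.

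\begin{corollary}\label{cor:window}
For $k\ge4$, let $d_k=2(k-1)^2+2(k-1)\sqrt{k(k-2)}$, which is $4(k-1)^2-1-o_k(1)$. W.h.p., $\vcn(G)>k$ if $d>d_k$, and $\vcn(G)<k$ if $d<d_k-1$.
\end{corollary}

\begin{corollary}\label{cor:maxcut}
For $d\ge2$, the Goemans--Williamson relaxation \cite{GW} w.h.p.\ certifies that every cut of $G$ has at most $|E|\big(\frac12+\frac{\sqrt{d-1}}d+o_n(1)\big)$ edges.
\end{corollary}

After fixing notation in \S\ref{sub:prelim}, we prove Theorem~\ref{thm:lower} in \S\ref{sub:lower} and Theorem~\ref{thm:upper} in \S\ref{sub:upper}. Theorem~\ref{thm:main} is deduced in \S\ref{sub:main}, and the corollaries in \S\ref{sub:cor}.

\subsection{Optimality and Comparison with Regular Graphs}

The quantity $\frac d{2\sqrt{d-1}}+1$ is the spectral lower bound on $\vcn$ for a $d$-regular Ramanujan graph. For $d\ge14$, then, \eqref{eq:sharp} places $\calG(n,d/n)$ between the Ramanujan values for degrees $d$ and $d+1$. The certificate of \cite{BT} would reach our lower bound if the non-backtracking matrix had no real eigenvalue below $-\sqrt{d-1}$. A bound on the moduli of the eigenvalues cannot supply this, since McKenzie \cite{McK} has shown that the second largest modulus is at least $\sqrt d-o_n(1)$. A gap of order $d^{-3/2}$ remains between the two sides of \eqref{eq:sharp}.

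\begin{question}
For large fixed $d$, does $\vcn(G)$ converge in probability to a constant? Can it be identified by an interpolation in which the field varies from vertex to vertex?
\end{question}

\section{Proofs}

\subsection{Notation and Probabilistic Preliminaries}\label{sub:prelim}

Asymptotic notation refers to $n\to\infty$ with all other parameters fixed. We write $\|\cdot\|$ for the Euclidean norm, and $\ip XY=\tr X^\top Y$ and $\|X\|_F$ for the Frobenius inner product and norm. The rows of matrices $V$ and $W$ are denoted $v_i$ and $w_i$. We use two textbook inequalities.

\begin{itemize}
  \item \emph{Chernoff.} If $X$ is a sum of independent indicators with $\E X\le\mu$, and $\lambda>1$, then $\Prob[X\ge\lambda\mu]\le\exp(-(\lambda\log\lambda-\lambda+1)\mu)$.
  \item \emph{Bounded differences} \cite{McD}. If $X$ is a function of $m$ independent random variables, and changing one of them changes $X$ by at most $c$, then $\Prob[X\le\E X-x]\le\exp(-2x^2/mc^2)$ for $x>0$.
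\end{itemize}

\subsection{Theorem \ref{thm:lower}: Trading a Field for Edges}\label{sub:lower}

Put $z=\sqrt{d-1}$. For unit vectors $x,y$, define
\[
  \ell(x,y)=\|x+zy\|,\qquad\text{so that}\qquad \ell(x,y)^2=d+2z\ip xy\in[0,2d].
\]
The first formula shows that $\ell$ is $1$-Lipschitz in $x$, and the second that $\ell$ is symmetric. Hence
\begin{equation}\label{eq:lip}
  \ell(x,y)\le\ell(x',y')+\|x-x'\|+\|y-y'\|
\end{equation}
for all unit vectors $x,y,x',y'$.

Let $H$ be a list of pairs from $[n]^2$, with loops and repetitions allowed, and let $h\ge0$. For an $n\times n$ real matrix $W$ with unit rows, set
\[
  \Phi_{H,h}(W)=\sum_{(i,j)\in H}\ell(w_i,w_j)^2-2h\tr W,
  \qquad\text{and let}\qquad F(H,h)=\min_W\Phi_{H,h}(W).
\]
We want a lower bound on $F(H,0)$ for random $H$. The benefit of a positive field $h$ is the following exact expansion.

\begin{lemma}\label{lem:square}
If $h>0$, then $\Phi_{H,h}$ has a symmetric positive definite minimizer $V$. With $P=V/h$, every $W$ with unit rows satisfies
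\[
  \Phi_{H,h}(W)=F(H,h)+\|P^{-1/2}(W-V)\|_F^2.
\]
\end{lemma}

\begin{proof}
With $A=\sum_{(i,j)\in H}(e_ie_j^\top+e_je_i^\top)$, we have
\[
  \Phi_{H,h}(W)=d|H|+z\tr W^\top AW-2h\tr W.
\]
A minimizer $V$ exists by compactness. Replacing it by $(VV^\top)^{1/2}$ preserves the inner products of its rows and does not decrease its trace, so we may take $V$ symmetric and positive semidefinite. Lagrange multipliers for the constraints $\|v_i\|^2=1$ give a diagonal matrix $\Lambda$ with $(zA+\Lambda)V=hI$. Thus $V$ is invertible and $zA+\Lambda=P^{-1}$. Since $\tr W^\top\Lambda W=\tr\Lambda$ whenever $W$ has unit rows, $\Phi_{H,h}(W)$ differs by a constant from $\tr W^\top P^{-1}W-2h\tr W$. Now complete the square, using $P^{-1}V=hI$.
\end{proof}

\begin{lemma}\label{lem:edge}
In the setting of Lemma~\ref{lem:square}, let $p=\frac1n\tr P$, and let $(i,j)$ be uniform in $[n]^2$. Then
\[
  \E\,F\big(H+(i,j),h\big)-F(H,h)\ge\frac d{1+2p}-\frac{4d}{h\sqrt n}.
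\]
\end{lemma}

\begin{proof}
First fix $(i,j)$. Let $W$ minimize $\Phi_{H+(i,j),h}$, and put $\rho=\|P^{-1/2}(W-V)\|_F$. By Lemma~\ref{lem:square}, the cost of the new edge is
\[
  \Delta_{ij}:=F\big(H+(i,j),h\big)-F(H,h)=\ell(w_i,w_j)^2+\rho^2.
\]
Choose unit vectors $x$ and $y$ in the directions of $w_i-v_i$ and $w_j-v_j$ (arbitrarily, if these vanish), and let $Y=e_ix^\top+e_jy^\top$. Then
\[
  \|P^{1/2}Y\|_F^2=P_{ii}+P_{jj}+2P_{ij}\ip xy\le P_{ii}+P_{jj}+2|P_{ij}|=:\sigma,
\]
so Cauchy--Schwarz gives $\|w_i-v_i\|+\|w_j-v_j\|=\ip{W-V}{Y}\le\sqrt\sigma\,\rho$. By \eqref{eq:lip} and Cauchy--Schwarz again,
\[
  \ell(v_i,v_j)^2\le\big(\ell(w_i,w_j)+\sqrt\sigma\,\rho\big)^2\le(1+\sigma)\,\Delta_{ij}.
\]
Since $\ell^2\le2d$, it follows that
\[
  \Delta_{ij}\ge\frac{d}{1+P_{ii}+P_{jj}}+\frac{2z\ip{v_i}{v_j}}{1+P_{ii}+P_{jj}}-4d\,|P_{ij}|.
\]
Now average over $(i,j)$. The first term has mean at least $d/(1+2p)$ by Jensen's inequality. The second has nonnegative mean, because
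\[
  \E\,\frac{\ip{v_i}{v_j}}{1+P_{ii}+P_{jj}}=\int_0^\infty e^{-s}\,\Big\|\frac1n\sum_{k=1}^ne^{-sP_{kk}}v_k\Big\|^2\,ds.
\]
For the third, $V=hP$ has unit rows, so $\E|P_{ij}|\le\|P\|_F/n=1/(h\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Draw a sequence of independent uniform pairs from $[n]^2$, and let $H_k$ list the first $k$ of them. Put $m=\lfloor dn/2\rfloor$ and $a=d-2$, and define fields $h_0\ge\dots\ge h_m$ by
\[
  h_m=n^{-1/4},\qquad h_k=h_{k+1}+\frac{a^2}{dn\,h_{k+1}}.
\]
Then $h_k^2-h_{k+1}^2=2a^2/(dn)+O(n^{-3/2})$, so $h_0=a+o(1)$.

Condition on $H_k$, and take $V$ and $p$ from the two lemmas applied to $(H_k,h_{k+1})$. Since $\tr V=h_{k+1}np$,
\[
  F(H_k,h_k)\le\Phi_{H_k,h_k}(V)=F(H_k,h_{k+1})-2(h_k-h_{k+1})\tr V=F(H_k,h_{k+1})-\frac{2a^2p}d.
\]
Combining this with Lemma~\ref{lem:edge},
\[
  \E\big[F(H_{k+1},h_{k+1})\mid H_k\big]-F(H_k,h_k)
  \ge\frac d{1+2p}+\frac{2a^2p}d-4dn^{-1/4}
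  \ge2a-\frac{a^2}d-4dn^{-1/4}.
\]
The last step, which eliminates $p$, is the arithmetic--geometric mean inequality $\frac d{1+2p}+\frac{a^2(1+2p)}d\ge2a$. We sum over $k<m$. At one end $F(H_0,h_0)=-2h_0n$, and at the other $F(H_m,0)\ge F(H_m,h_m)-2h_mn$. Therefore
\begin{equation}\label{eq:mean}
  \frac1m\,\E F(H_m,0)\ge-\frac{4a}d+2a-\frac{a^2}d-o(1)=d-\frac{4z^2}d-o(1).
\end{equation}
Changing one pair changes $F(H_m,0)$ by at most $2d$. By bounded differences, \eqref{eq:mean} also holds w.h.p.\ without the expectation.

It remains to pass from $H_m$ to $G$. Take an independent $N\sim\mathrm{Bin}\big(\binom n2,d/n\big)$, and let $G$ consist of the first $N$ distinct non-loop edges in our sequence, so that $G\sim\calG(n,d/n)$. W.h.p.\ $N=m+o(n)$, and the expected number of loops and repeated edges in $H_m$ is $O(1)$. So w.h.p.\ $G$ and $H_m$ differ in $o(n)$ edges, each contributing at most $2d$ to the energy. Any $n$ unit vectors can be placed isometrically in $\R^n$, and hence w.h.p.\ all of them satisfy
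\[
  \frac1{|E|}\sum_{ij\in E}\big(d+2z\ip{v_i}{v_j}\big)\ge d-\frac{4z^2}d-o(1).
\]
Subtract $d$ and divide by $2z$.
\end{proof}

\subsection{Theorem \ref{thm:upper}: Geometrically Decaying Vectors}\label{sub:upper}

For vectors $x,y$ of any length, define
\[
  q(x,y)=\ip xy+\frac\theta2\big(\|x\|^2+\|y\|^2\big).
\]
This symmetric expression is a sum over coordinates and is at most $\|x\|^2+\|y\|^2$. By the choice of $\theta$, it vanishes when $y=-tx$. Set
\[
  M^2=\frac{4K}{(1-\gamma)(1-2\theta)}.
\]
It suffices to find vectors $x_i$ with $\|x_i\|\ge1$ and $q(x_i,x_j)\le3M^2\gamma^R$ on every edge. Indeed, $\frac12(\|x_i\|^2+\|x_j\|^2)\ge\|x_i\|\|x_j\|\ge1$, so the unit vectors $v_i=x_i/\|x_i\|$ will then have $\ip{v_i}{v_j}\le-\theta+3M^2\gamma^R$, as required.

Call a cycle \emph{short} if its length is at most $2R+1$, and let $S$ be the set of vertices on short cycles. By (b), the short cycles are vertex-disjoint. We can therefore $3$-color each of them, obtaining unit vectors $\omega_s\in\R^2$ for $s\in S$ that meet at angle $2\pi/3$ along every edge of a short cycle. For each vertex $i$, let $\pi(i)$ be a nearest vertex of $S$. We take $x_i=(u_i,y_i)\in\R^n\oplus\R^2$, where
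\[
  u_i=\big((-t)^{\dist(i,k)}\big)_{k\in[n]},\qquad y_i=M(-t)^{\dist(i,S)}\,\omega_{\pi(i)},
\]
and an infinite distance gives the value zero. The $i$th coordinate of $u_i$ is $1$, so $\|x_i\|\ge1$.

Fix an edge $ij$. If the distances from a vertex $k$ to $i$ and $j$ differ, they differ by one, and $k$ contributes nothing to $q(u_i,u_j)$. Thus
\begin{equation}\label{eq:ties}
  q(u_i,u_j)=(1+\theta)\sum_{k:\,\dist(i,k)=\dist(j,k)}t^{2\dist(i,k)},
\end{equation}
and by (a) the vertices at distance $s$ contribute at most $2K\gamma^s$ to the right side. There are two cases.

\medskip\noindent\emph{The edge lies on a short cycle.} Then $q(u_i,u_j)\le2K/(1-\gamma)$, while
\[
  q(y_i,y_j)=M^2\Big(\theta-\frac12\Big)=-\frac{2K}{1-\gamma}.
\]
So $q(x_i,x_j)\le0$.

\medskip\noindent\emph{The edge lies on no short cycle.} If $k$ is at distance $s$ from both $i$ and $j$, then shortest paths from $i$ and $j$ to $k$ avoid the edge $ij$, which therefore lies on a cycle of length at most $2s+1$. So only distances greater than $R$ occur in \eqref{eq:ties}, and
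\[
  q(u_i,u_j)\le\frac{2K\gamma^R}{1-\gamma}\le M^2\gamma^R.
\]
It remains to show that $q(y_i,y_j)\le2M^2\gamma^R$. If $i$ and $j$ are both at distance at least $R$ from $S$, this follows from $t^2\le\gamma$. Otherwise both are within distance $R$ of $S$. Form a subgraph from the edge $ij$, shortest paths from $i$ to $\pi(i)$ and from $j$ to $\pi(j)$, and the short cycles through $\pi(i)$ and $\pi(j)$. It is connected and has at most $6R+2$ vertices, so by (b) it is a single short cycle with rooted trees attached. The edge $ij$ lies in one of the trees, say with $i$ the parent of $j$. The two shortest paths meet $S$ only at their ends, so they are the paths to the root of this tree. Hence $\pi(j)=\pi(i)$ and $\dist(j,S)=\dist(i,S)+1$. This says that $y_j=-ty_i$, so $q(y_i,y_j)=0$. \qed

\subsection{Theorem \ref{thm:main}}\label{sub:main}

We begin with the lower bounds. For $d\ge2$, applying Theorem~\ref{thm:lower} to an optimal vector coloring gives, w.h.p.,
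\[
  \frac1{\vcn(G)-1}\le\frac{2\sqrt{d-1}}d+o(1).
\]
This is the lower bound in \eqref{eq:sharp}, and it implies the one in \eqref{eq:BT} because $2\sqrt{d(d-1)}<2d-1$. For $1\le d\le2$ we have $d^{3/2}\le2d-1$, so \eqref{eq:BT} asks only that $\vcn(G)\ge2$. This holds as soon as $G$ has an edge.

For the upper bounds, we check the hypotheses of Theorem~\ref{thm:upper} by two standard estimates.

\begin{lemma}\label{lem:typical}
Fix $b>d\ge1$, and let $K=\log^2n$ and $R=\lfloor\sqrt{\log n}\rfloor$. Then $G\sim\calG(n,d/n)$ satisfies (a) and (b) w.h.p.
\end{lemma}

\begin{proof}
Run breadth-first search from a vertex. If layer $s$ has at most $Kb^s$ vertices, then, given the search so far, the size of layer $s+1$ is binomial with mean at most $dKb^s$. By Chernoff's inequality with $\lambda=b/d$, it exceeds $Kb^{s+1}$ with probability $e^{-\Omega(K)}$, uniformly in $s$. A union bound over the $n^2$ choices of starting vertex and layer gives (a).

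If (b) fails, then some $k\le6R+2$ vertices span at least $k+1$ edges. The probability of this is at most
\[
  \sum_{k\le6R+2}\binom nk\binom{\binom k2}{k+1}\Big(\frac dn\Big)^{k+1}
  \le\sum_{k\le6R+2}\Big(\frac{en}k\Big)^k\Big(\frac{ekd}{2n}\Big)^{k+1}
  =\frac{e^{O(R)}}n=o(1).\qedhere
\]
\end{proof}

Now let $d\ge1$, and fix any positive $\theta<\min\big\{\frac{2\sqrt d}{d+1},\frac12\big\}$. Then $\theta=2t/(1+t^2)$ for some $t\in(0,d^{-1/2})$, and we can choose $b$ with $d<b<t^{-2}$. With $K$ and $R$ as in Lemma~\ref{lem:typical} we have $K\gamma^R\to0$, so Theorem~\ref{thm:upper} gives $\vcn(G)\le1+1/\theta+o(1)$ w.h.p. Since $\theta$ can be taken arbitrarily close to its upper limit, w.h.p.
\begin{equation}\label{eq:upper}
  \vcn(G)\le\max\left\{\frac{d+1}{2\sqrt d}+1,\,3\right\}+o(1).
\end{equation}
This is the upper bound in \eqref{eq:sharp}. For large $n$ the error term is less than one, which gives the upper bound in \eqref{eq:BT}. \qed

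\begin{remark}\label{rem:small}
For $d<1$, the upper bounds follow from the case $d=1$, since $\vcn$ increases with the edge set. The lower bound in \eqref{eq:BT} is vacuous for $d<1/2$, undefined at $d=1/2$, and false for $1/2<d<1$. In that range $d^{3/2}/(2d-1)>1$, while $G$ is a forest with probability bounded away from zero.
\end{remark}

\subsection{Corollaries}\label{sub:cor}

\begin{proof}[Proof of Corollary \ref{cor:window}]
The function $f(d)=\frac d{2\sqrt{d-1}}+1$ is strictly increasing on $[2,\infty)$, and $f(d_k)=k$. By \eqref{eq:sharp}, w.h.p.\ $\vcn(G)\ge f(d)-o(1)$ when $d\ge2$. By \eqref{eq:upper}, w.h.p.\ $\vcn(G)\le\max\{f(d+1),3\}+o(1)$ when $d\ge1$, and smaller $d$ are covered by Remark~\ref{rem:small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:maxcut}]
The relaxation maximizes $\sum_{ij\in E}\frac12(1-\ip{v_i}{v_j})$ over unit vectors, and Theorem~\ref{thm:lower} bounds this sum.
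\end{proof}

\end{document}
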